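\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\ba{\bm{a}}
\def\bb{\bm{b}}
\def\bu{\bm{u}}
\def\bv{\bm{v}}
\def\bx{\bm{x}}
\def\by{\bm{y}}
\def\bz{\bm{z}}
\def\bzeta{\bm{\zeta}}
\def\BI{\bm{I}}
\def\BU{\bm{U}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\N{\mathcal{N}}
\def\avg{\frac{1}{m}\sum_{k=1}^m}
\def\Mb{\overline{M}}

\title{A short proof that the activated quartic loss for quadratic equations has no spurious local minima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Cai and Wei showed that the least squares loss for $m$ real Gaussian quadratic equations in $n$ unknowns, once multiplied by a suitable activation function, has no spurious local minima and only strict saddles, with probability $1-e^{-\Omega(m)}$ when $m\gtrsim n$. We give a short proof of this theorem. Along each ray the loss is a quadratic polynomial in the squared radius, so the radius can be minimized out exactly. On each plane through the signal this leaves a function of one angle, which is increasing on $(0,\pi/4]$ and strictly concave on $[\pi/4,\pi/2]$. The probabilistic input consists of the extreme singular values of a Gaussian matrix and Hoeffding's inequality for six bounded functions.
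\end{abstract}

\section{Introduction}
Real phase retrieval asks for a nonzero vector $\bx\in\R^n$, up to sign, given the vectors $\ba_k\in\R^n$ and the numbers
\[
y_k=(\ba_k^\top\bx)^2,\qquad k=1,\dots,m.
\]
Throughout, the $\ba_k\sim\N(0,\BI_n)$ are independent. In this model $m\gtrsim n$ equations suffice both for convex relaxation \cite{CL} and for truncated gradient descent from a spectral initial guess \cite{CC}.

To explain why local search also works without a careful initial guess, one studies the global landscape of a loss function. For the least squares loss
\[
\tilde f(\bz)=\frac1{2m}\sum_{k=1}^m\big((\ba_k^\top\bz)^2-y_k\big)^2,
\]
Sun, Qu and Wright \cite{SQW} ruled out spurious local minima when $m\gtrsim n\log^3n$. Cai, Huang, Li and Wang \cite{CHLW} lowered this to $m\gtrsim n\log n$, and McRae \cite{McRae} derived the same bound from a deterministic criterion. The optimal order $m\gtrsim n$ was reached by Li, Cai and Wei \cite{LCW} for a modification of $\tilde f$, and later for several other losses \cite{SAF,PAM,QIM}. The theorem of \cite{LCW} is the subject of this paper.

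\subsection{Motivation and main result}
Let $1<\beta<\gamma$. An \emph{activation function} is a twice differentiable $h:[0,\infty)\to[0,1]$ such that
\[
h=1\ \text{on }[0,\beta],\qquad h=0\ \text{on }[\gamma,\infty),\qquad K:=\max\{1,\ \sup|h'|,\ \sup|h''|\}<\infty .
\]
The loss of \cite{LCW} is defined for $\bz\neq0$ by
\begin{equation}\label{eq:loss}
f(\bz)=\frac1{2m}\sum_{k=1}^m\big((\ba_k^\top\bz)^2-y_k\big)^2\,
h\!\left(\frac{(\ba_k^\top\bz)^2}{\|\bz\|^2}\right)h\!\left(\frac{m\,y_k}{\|\by\|_1}\right).
\end{equation}

\begin{theorem}[Main result; {\cite[Theorem 1.1]{LCW}}]\label{thm:main}
There is an absolute constant $\epsilon_0>0$ with the following property. Suppose that $\beta\ge4$ and
\begin{equation}\label{eq:eps}
\epsilon:=K\gamma^4e^{-\beta/4}\le\epsilon_0 .
\end{equation}
If $m\ge C_\beta n$, then with probability at least $1-e^{-c_\beta m}$ the following holds for all $\bx\ne0$. The only local minimizers of $f$ are the global minimizers $\pm\bx$. Every other critical point is a saddle point at which $\nabla^2f$ has a negative eigenvalue.
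\end{theorem}

Condition \eqref{eq:eps} makes the phrase ``sufficiently large $\beta<\gamma$'' of \cite{LCW} explicit. That paper takes $\gamma$ to be a constant multiple of $\beta$ and uses $K=O(1)$; see the end of the proof of its Theorem~2.1. Under these conventions \eqref{eq:eps} holds for all large $\beta$. It still does if $\gamma$ and $K$ grow polynomially in $\beta$.

The proof in \cite{LCW} divides $\R^n$ into five regions and estimates the twelve terms of $\nabla^2f$ with six technical lemmas. The analyses of related losses in \cite{CHLW,SAF,QIM} also go region by region. The criterion of \cite{McRae} avoids regions, but it concerns a fixed measurement operator, whereas the weights in \eqref{eq:loss} depend on $\bz$. We know of no other proof for the loss \eqref{eq:loss}. The one given here rests on three observations.
\begin{itemize}
\item The weights depend on $\bz$ only through its direction, so the radius can be eliminated exactly. Small and large $\bz$ then need no separate treatment.
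\item On a plane through $\bx$, a single cutoff separates the measurements that $h$ leaves untouched from the rest, for all $\bz$ in the plane at once. No concentration inequality is ever applied to an expression containing $h$ or its derivatives.
\item What remains is a nonnegative function of an angle that vanishes at $0$. One estimate for its second derivative handles the neighborhood of $\bx$ and the saddles together.
\end{itemize}

Several ingredients have been used before. Polar coordinates around $\bx$ appear in \cite{SAF,PAM,QIM}. The closest precedent is \cite[Section 3]{CHLW}, where the radial equation is solved at a critical point of $\tilde f$ and fourth moments are split by Lipschitz cutoffs. Minimizing out a variable that enters quadratically is the variable projection of Golub and Pereyra \cite{GP}. Transferring a landscape from the population to the sample through two derivatives is the principle of Mei, Bai and Montanari \cite{MBM}.

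\subsection{Organization and notation}
Section~\ref{sec:landscape} describes the landscape in two theorems and deduces Theorem~\ref{thm:main}. The two theorems are proved in Section~\ref{sec:proofs} from one technical lemma, whose proof is in Section~\ref{sec:tech}. Section~\ref{sec:conclusion} concludes, and the appendix states the two standard results that we quote.

We write $\|\cdot\|$ for the Euclidean norm and $\|\cdot\|_F$ for the Frobenius norm. For a function $F$ of an angle, $\|F\|_{C^2}=\sup_\theta\max\{|F|,|F'|,|F''|\}$; continuity of $F''$ is not required. In the proofs, $\lesssim$ and $O(\cdot)$ hide absolute constants, while $C_\beta,c_\beta>0$ depend only on $\beta$.

\section{Geometric landscape of the loss function}\label{sec:landscape}
Dividing $\bx$ and $\bz$ by $\|\bx\|$ multiplies $f$ by a positive constant, so we assume $\|\bx\|=1$. We also assume $n\ge2$ until the last step of the proof of Theorem~\ref{thm:main}. For a unit vector $\bv\perp\bx$ and $\theta\in\R$, put $\bu_\theta=\bx\cos\theta+\bv\sin\theta$ and
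\[
t_k=\ba_k^\top\bx,\qquad q_k=\ba_k^\top\bv,\qquad s_k(\theta)=\ba_k^\top\bu_\theta=t_k\cos\theta+q_k\sin\theta,\qquad w_k=h\!\left(\frac{m\,t_k^2}{\|\by\|_1}\right).
\]
Expanding the square in \eqref{eq:loss} gives, for $r>0$,
\begin{equation}\label{eq:polar}
2f(r\bu_\theta)=M_2(\theta)\,r^4-2M_1(\theta)\,r^2+M_0(\theta),\qquad
M_j=\avg s_k^{2j}\,h(s_k^2)\,t_k^{4-2j}\,w_k .
\end{equation}
We compare $M_j$ with the Gaussian moment $\Mb_j(\theta)=\E\big[(t\cos\theta+q\sin\theta)^{2j}\,t^{4-2j}\big]$, where $(t,q)\sim\N(0,\BI_2)$. Explicitly,
\[
\Mb_0=\Mb_2=3,\qquad \Mb_1=2+\cos2\theta .
\]

\begin{theorem}\label{thm:moments}
Let $\beta\ge4$ and $m\ge C_\beta n$. With probability at least $1-e^{-c_\beta m}$,
\[
\|M_j-\Mb_j\|_{C^2}\lesssim\epsilon,\qquad j=0,1,2,
\]
for all orthonormal pairs $(\bx,\bv)$.
\end{theorem}

We work on this event and take $\epsilon_0$ so small that $M_1,M_2\ge1/2$. By \eqref{eq:polar}, the function $r\mapsto f(r\bu_\theta)$ then has exactly one critical point in $(0,\infty)$, its minimizer, given by $r^2=M_1/M_2$. Define
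\begin{equation}\label{eq:profile}
\bzeta(\theta)=\sqrt{\frac{M_1(\theta)}{M_2(\theta)}}\;\bu_\theta,\qquad
g(\theta)=2f(\bzeta(\theta))=M_0(\theta)-\frac{M_1(\theta)^2}{M_2(\theta)} .
\end{equation}
Since $s_k(0)=t_k$, the three numbers $M_j(0)$ are equal. Hence $\bzeta(0)=\bx$ and $g(0)=0$.

\begin{theorem}\label{thm:profile}
If $\epsilon_0$ is small enough, then on the event of Theorem~\ref{thm:moments}, for all orthonormal pairs $(\bx,\bv)$,
\[
g'>0\ \text{ on }(0,\pi/4]\qquad\text{and}\qquad g''<0\ \text{ on }[\pi/4,\pi/2].
\]
\end{theorem}

Both theorems are proved in Section~\ref{sec:proofs}. The main result follows from them by the chain rule.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The points $\pm\bx$ are global minimizers, because $f\ge0=f(\pm\bx)$. Let $\bz\ne\pm\bx$ be a critical point. Replacing $\bx$ by $-\bx$ does not change $f$, so we may write $\bz=r\bu_\theta$ with $r>0$, $\theta\in[0,\pi/2]$ and a unit vector $\bv\perp\bx$. The radial derivative of $f$ vanishes at $\bz$, so $\bz=\bzeta(\theta)$. In particular $\theta\ne0$. Differentiating $g=2f\circ\bzeta$ and using $\nabla f(\bz)=0$, we get
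\[
g'(\theta)=0,\qquad g''(\theta)=2\,\bzeta'(\theta)^\top\nabla^2f(\bz)\,\bzeta'(\theta).
\]
By Theorem~\ref{thm:profile}, the first identity forces $\theta>\pi/4$, and the second then shows that $\bzeta'(\theta)$ is a direction of negative curvature. So $\bz$ is not a local minimizer. It is a saddle point, because \eqref{eq:polar} gives $\bz^\top\nabla^2f(\bz)\bz=4r^2M_1(\theta)>0$.

If $n=1$, append an independent Gaussian coordinate to each $\ba_k$ and a zero to $\bx$. Then \eqref{eq:polar} at $\theta=0$ reads $2f(z)=M_2(0)(z^2-1)^2$ with $M_2(0)>0$, and the only nonzero critical points are $\pm1$.
\end{proof}

The origin is not in the domain of $f$, and no minimizer is hidden there. As $r\downarrow0$, the values $f(r\bu)$ converge uniformly to a continuous function of the unit vector $\bu$, and they do so strictly from below since $M_1>0$. On a ray that minimizes this limit, $f(r\bu)<\liminf_{\bz\to0}f(\bz)$ for small $r$. So the origin is not a local minimizer of the lower semicontinuous extension of $f$.

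\section{Proofs for Section~\ref{sec:landscape}}\label{sec:proofs}
\subsection{Technical lemma}
For $\bb\in\R^2$ define the cutoff
\[
\chi(\bb)=\min\big\{1,\ \max\{0,\ \beta/2-\|\bb\|^2\}\big\}.
\]
It is Lipschitz, equals $1$ when $\|\bb\|^2\le\beta/2-1$, and vanishes when $\|\bb\|^2\ge\beta/2$. Put $\bb_k=(t_k,q_k)^\top$ and $\chi_k=\chi(\bb_k)$. Note that $\chi_k$ does not depend on $\theta$.

\begin{lemma}\label{lem:tech}
Let $\beta\ge4$ and $m\ge C_\beta n$. With probability at least $1-e^{-c_\beta m}$, every orthonormal pair $(\bx,\bv)$ satisfies $\frac12\le\frac1m\|\by\|_1\le2$ and
\begin{align}
\left|\avg\chi_k\,t_k^{4-i}q_k^i-\E\big[t^{4-i}q^i\big]\right|&\lesssim\beta^2e^{-\beta/4},\qquad i=0,\dots,4,\label{eq:bulk}\\
\avg(1-\chi_k)\|\bb_k\|^2&\lesssim\beta e^{-\beta/4}.\label{eq:tail}
\end{align}
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:moments}}
We work on the event of Lemma~\ref{lem:tech}. The bounds on $\|\by\|_1$ give
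\begin{equation}\label{eq:weights}
w_k=1\ \text{ if }t_k^2\le\beta/2,\qquad w_k=0\ \text{ if }t_k^2\ge2\gamma .
\end{equation}
Also $|s_k|,|s_k'|,|s_k''|\le\|\bb_k\|$ for all $\theta$. Fix $j\in\{0,1,2\}$, let $\psi(s)=s^{2j}h(s^2)$, and let $F_k=\psi(s_k)\,t_k^{4-2j}w_k$ be the $k$-th summand of $M_j$. We split
\[
M_j=\avg\chi_kF_k+\avg(1-\chi_k)F_k .
\]

\paragraph{The first sum.}
If $\chi_k\ne0$, then $t_k^2$ and $s_k(\theta)^2$ are at most $\beta/2$ for all $\theta$. Both activation factors therefore equal $1$, and $F_k=s_k^{2j}t_k^{4-2j}$. By the binomial theorem,
\[
\avg\chi_kF_k-\Mb_j=\sum_{i=0}^{2j}\binom{2j}{i}\cos^{2j-i}\theta\,\sin^i\theta\left(\avg\chi_k\,t_k^{4-i}q_k^i-\E\big[t^{4-i}q^i\big]\right).
\]
The terms in parentheses do not depend on $\theta$. By \eqref{eq:bulk}, the $C^2$ norm of this difference is $\lesssim\beta^2e^{-\beta/4}\le\epsilon$.

\paragraph{The second sum.}
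The functions $\psi,\psi',\psi''$ vanish for $s^2>\gamma$. Each is a linear combination, with bounded coefficients, of at most three terms $s^lh^{(i)}(s^2)$ with $0\le l\le2j+2$ and $i\le2$. So each is $O(K\gamma^{j+1})$. By \eqref{eq:weights} we have $0\le t_k^{4-2j}w_k\le(2\gamma)^{2-j}$. Since
\[
(\psi(s_k))'=\psi'(s_k)\,s_k',\qquad(\psi(s_k))''=\psi''(s_k)\,(s_k')^2+\psi'(s_k)\,s_k'',
\]
it follows that
\begin{equation}\label{eq:growth}
\|F_k\|_{C^2}\lesssim K\gamma^3\big(1+\|\bb_k\|^2\big).
\end{equation}
If $\chi_k\ne1$, then $\|\bb_k\|^2>\beta/2-1\ge1$, so the right side is at most $2K\gamma^3\|\bb_k\|^2$. By \eqref{eq:tail}, the $C^2$ norm of the second sum is $\lesssim K\gamma^3\beta e^{-\beta/4}\le\epsilon$. \qed

\subsection{Proof of Theorem~\ref{thm:profile}}
Let $\bar g=\Mb_0-\Mb_1^2/\Mb_2=3-\frac13(2+\cos2\theta)^2$. Then
\begin{equation}\label{eq:gbar}
\bar g'=\tfrac43(2+\cos2\theta)\sin2\theta,\qquad
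\bar g''=\tfrac83\big(2\cos2\theta\,(1+\cos2\theta)-1\big).
\end{equation}
By \eqref{eq:profile}, each of $g,g',g''$ is a fixed polynomial in $1/M_2$ and the $M_j,M_j',M_j''$. By Theorem~\ref{thm:moments}, these arguments are within $O(\epsilon)$ of their barred counterparts, which are bounded by absolute constants. Hence
\begin{equation}\label{eq:close}
\|g-\bar g\|_{C^2}\lesssim\epsilon,
\end{equation}
and we choose $\epsilon_0$ so that $|g''-\bar g''|\le1$.

On $[\pi/4,\pi/2]$ we have $-1\le\cos2\theta\le0$, so $\bar g''\le-8/3$ and $g''<0$.

Since $g\ge0$ on $\R$ and $g(0)=0$, we have $g'(0)=0=\bar g'(0)$. For $\theta\in(0,\pi/4]$, the mean value theorem and the inequality $\sin2\theta\ge\theta$ now give
\[
g'(\theta)\ge\bar g'(\theta)-\theta\ge\tfrac83\sin2\theta-\theta>0 .
\]
This proves the theorem. \qed

\begin{remark}
The same estimates locate the saddles and give negative curvature around them. At a saddle $\bz=\bzeta(\theta)$ we have $\theta\in(\pi/4,\pi/2]$ and $g'(\theta)=0$, so $\sin2\theta\lesssim\epsilon$ by \eqref{eq:gbar} and \eqref{eq:close}. Thus $\bx^\top\bz=O(\epsilon)$ and $\|\bz\|^2=\frac13+O(\epsilon)$. Next, on the annulus $\frac12\le\|\bz\|\le1$ of any plane through $\bx$, formula \eqref{eq:polar} and Theorem~\ref{thm:moments} show that $f$ agrees with $\frac32\|\bz\|^4-\|\bz\|^2-2(\bx^\top\bz)^2+\frac32$ up to $O(\epsilon)$, together with two derivatives along the plane. Therefore
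\[
\bx^\top\nabla^2f(\bz)\,\bx=6\|\bz\|^2+12(\bx^\top\bz)^2-6+O(\epsilon)\qquad\text{whenever }\tfrac12\le\|\bz\|\le1 .
\]
For small $\epsilon_0$, this is at most $-3$ on a ball of absolute radius around every saddle, which is the constant in \cite[Theorem 2.2]{LCW}.
\end{remark}

\section{Proof of the technical lemma}\label{sec:tech}
Put $\delta=e^{-\beta/4}<1/2$. Apply Lemma~\ref{lem:sv} with $\tau=\delta\sqrt m/6$. If $m\ge36\delta^{-2}n$, then outside an event of probability $2e^{-\delta^2m/72}$,
\begin{equation}\label{eq:cov}
(1-\delta)\|\bu\|^2\le\avg(\ba_k^\top\bu)^2\le(1+\delta)\|\bu\|^2\qquad\text{for all }\bu\in\R^n.
\end{equation}
Taking $\bu=\bx$ gives the bounds on $\|\by\|_1$.

Let $p$ be one of the six polynomials $t^2+q^2$ and $t^{4-i}q^i$, $0\le i\le4$, in the variable $\bb=(t,q)^\top$. The function $\phi=\chi p$ is bounded by $L$ and $L$-Lipschitz, for some $L$ depending only on $\beta$. Write $\BU=[\bx\ \bv]$, so that $\bb_k=\BU^\top\ba_k$. For each fixed $\BU$ with orthonormal columns, the $\bb_k$ are independent copies of $\bb\sim\N(0,\BI_2)$.

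These matrices $\BU$ lie on the sphere of radius $\sqrt2$ in $(\R^{n\times2},\|\cdot\|_F)$. Let $\eta=\delta/(2L)$ and choose a maximal $\eta$-separated family of them. This family is an $\eta$-net, and by comparing volumes it has at most $(1+3/\eta)^{2n}$ members. By Lemma~\ref{lem:hoeffding} and a union bound, outside an event of probability $12(1+3/\eta)^{2n}e^{-m\delta^2/(2L^2)}$,
\[
\left|\avg\phi(\BU_0^\top\ba_k)-\E\phi(\bb)\right|\le\delta
\]
for all six functions $\phi$ and all $\BU_0$ in the net. The two failure probabilities sum to at most $e^{-c_\beta m}$ when $m\ge C_\beta n$. For an arbitrary $\BU$, take $\BU_0$ in the net with $\|\BU-\BU_0\|_F\le\eta$. The Cauchy--Schwarz inequality and \eqref{eq:cov} give
\[
\avg\big|\phi(\BU^\top\ba_k)-\phi(\BU_0^\top\ba_k)\big|\le L\left(\avg\big\|(\BU-\BU_0)^\top\ba_k\big\|^2\right)^{1/2}\le2L\eta=\delta .
\]

It remains to remove the cutoff from the expectation. If $p$ has degree $2l$, then $|p(\bb)|\le\|\bb\|^{2l}$. Since $\|\bb\|^2$ has density $\frac12e^{-\rho/2}$ on $\rho>0$, we obtain, for every $\BU$,
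\[
\left|\avg\chi_k\,p(\bb_k)-\E p(\bb)\right|\le2\delta+\frac12\int_{\beta/2-1}^\infty\rho^le^{-\rho/2}\,d\rho\lesssim\beta^le^{-\beta/4}.
\]
For $l=2$ this is \eqref{eq:bulk}. For $l=1$ it gives $\avg\chi_k\|\bb_k\|^2\ge2-O(\beta e^{-\beta/4})$, while $\avg\|\bb_k\|^2\le2+2\delta$ by \eqref{eq:cov}. Subtracting proves \eqref{eq:tail}. \qed

\section{Conclusion and outlook}\label{sec:conclusion}
The main theorem of \cite{LCW} reduces to the signs of two derivatives of one function of an angle. The argument does not use, and does not reprove, the strong convexity of $f$ near $\pm\bx$, which is an intermediate step in \cite{LCW}.

The activation function is needed for \eqref{eq:growth}, where it lowers the growth of a summand from quartic to quadratic. For this reason the proof does not apply to $\tilde f$ at $m\gtrsim n$. The reduction to one angle also makes sense for complex measurements once the global phase is fixed, and we expect the method to carry over to that case.

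\appendix
\section{Auxiliary lemmas}
\begin{lemma}[{\cite[Corollary 5.35]{Ver}}]\label{lem:sv}
Consider an $m\times n$ matrix, $m\ge n$, with independent standard Gaussian entries. For every $\tau\ge0$, with probability at least $1-2e^{-\tau^2/2}$, all its singular values lie in $[\sqrt m-\sqrt n-\tau,\ \sqrt m+\sqrt n+\tau]$.
\end{lemma}

\begin{lemma}[{\cite[Theorem 2]{Hoe}}]\label{lem:hoeffding}
Let $X_1,\dots,X_m$ be independent and identically distributed, with $|X_k|\le L$. For every $\delta>0$,
\[
\mathbb{P}\left(\left|\avg X_k-\E X_1\right|>\delta\right)\le2e^{-m\delta^2/(2L^2)} .
\]
\end{lemma}

\end{document}
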